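\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\e{\mathrm{e}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Inversion of the Minkowski tensor formulas\\ for Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"orrmann, Hug, Klatt and Mecke expressed the mean Minkowski tensors of a stationary Boolean model in a convex window by mixed densities of the grains. We give a closed form of these relations in which window and model are separated, and we find the dimensions in which they can be inverted. Up to dimension five, the mean Minkowski tensors in any single window determine the intensity and all tensor densities and mixed volume densities of the grains. From dimension six on this fails for balls and for boxes, but it remains true for the permutohedron and for most windows in the sense of Baire category. The tensor densities of the union set, which contain no boundary effects, determine the intensity only up to dimension three. No isotropy, smoothness or additional moment condition is assumed.
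\end{abstract}

\section{Introduction}

Let $X$ be a stationary Poisson process of convex bodies in $\R^n$, $n\ge2$, with intensity $\gamma>0$ and grain distribution $\Q$. We make only the assumption
\begin{equation}\label{int}
\int V_n(K+B^n)\,\Q(dK)<\infty,
\end{equation}
which says that $X$ is locally finite. The union $Z$ of the particles is a stationary Boolean model. Only $Z$ can be observed, and one wants to recover $\gamma$ and mean values of the grains from it. For isotropic models this is achieved by the formulas of Miles \cite{Miles} and Davy \cite{Davy}, a triangular system linking the intrinsic volume densities of $Z$ and $X$. Without isotropy, mixed functionals of several grains enter the formulas \cite{Weil90}, and the system is no longer closed.

Minkowski tensors $\Phi_j^{r,s}$ are sensitive to anisotropy, and so they are natural candidates for the missing information. The main result of H\"orrmann, Hug, Klatt and Mecke \cite[Thms.~5.2 and 5.4]{HHKM} expresses the mean values
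\begin{equation}\label{data}
\E\big[\Phi_j^{r,s}(Z\cap W)\big],\qquad 0\le j\le n,\quad r,s\ge0,
\end{equation}
for a convex body $W$, by densities of mixed Minkowski tensors of $W$ and $X$. Letting $W$ grow gives formulas for the densities $\overline\Phi_j^{\,0,s}(Z)$. These relations lead from $X$ to $Z$, and so do their extensions to other valuations in \cite{HoW} and \cite[Sect.~3]{HLW}.

In the opposite direction, the following is known. For $n\le3$ the intensity is determined by the densities of area measures and support functions (see Weil \cite{Weil01}), and H\"orrmann \cite{Hoerrmann} represented it as a series in densities of harmonic intrinsic volumes. For general $n$, Hug and Weil \cite{HW} proved that $\gamma$ is determined by the mixed volume densities $\overline V(Z[j],M[n-j])$, given for all $j$ and all convex bodies $M$, provided that $\int V_1^{n-2}\,d\Q<\infty$. For $n\ge4$ these data are richer than the tensor densities. To our knowledge it has not been decided whether Minkowski tensors suffice in any dimension $n\ge4$.

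We settle this question. A \emph{window} is a convex body with interior points. The \emph{local characteristics} of the model are the intensity $\gamma$ and the densities
\[
\overline\Phi_j^{\,0,s}(X)=\gamma\int\Phi_j^{0,s}\,d\Q,\qquad
\overline V(X[j],M[n-j])=\gamma\int V(K[j],M[n-j])\,\Q(dK),
\]
for all $j$, $s$ and all convex bodies $M$. A window $W$ is \emph{determining} if any two Boolean models with the same mean values \eqref{data} have the same local characteristics.

\begin{theorem}\label{main}
For stationary Boolean models with convex grains in $\R^n$ the following holds.
\begin{itemize}
\item[{\rm(a)}] If $n\le5$, then every window is determining.
\item[{\rm(b)}] If $n\ge6$, then there are two models with different intensities whose mean values \eqref{data} agree for all balls $W$ and all axis-parallel boxes $W$.
\item[{\rm(c)}] In every dimension the permutohedron is determining, and so are all windows outside a meagre set.
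\item[{\rm(d)}] If $n\le3$, then the densities $\overline V_n(Z)$ and $\overline\Phi_j^{\,0,s}(Z)$, $0\le j<n$, $s\ge0$, determine the local characteristics. If $n\ge4$, then there are two models with different intensities for which all these densities agree.
\end{itemize}
In {\rm(b)} and {\rm(d)} the grains can be chosen uniformly bounded and with interior points.
\end{theorem}

The first half of (d) is essentially contained in \cite{Weil01,Hoerrmann} and is included for comparison. In dimensions four and five, the information missing from the densities is thus carried by the boundary effects, whatever the shape of the window.

The proof rests on a new form of the mean value formulas (Theorem \ref{formula}). Mixed tensors do not appear in it. The window enters only through its metric projection, and the model only through the tensor densities of the linear images of $Z$.

Section \ref{prel} collects notation and facts on Monge--Amp\`ere measures. In Section \ref{transl} we prove a translative integral formula. Section \ref{dens} describes densities by means of a Banach algebra. Section \ref{mean} contains the mean value formula, the reduction of the inversion problem to a linear one, and the proof of (a). The examples needed for (b), (c) and (d) are given in Section \ref{ex}.

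\section{Preliminaries}\label{prel}

For convex geometry we refer to \cite{Schneider}, and for Boolean models to \cite{SW}. Let $\cK$ be the space of nonempty compact convex sets, and $\cK_0$ the subspace of those with circumcentre $0$. We write $\lambda$ for Lebesgue measure, $\cH^k$ for Hausdorff measure, $\omega_k$ for the surface area of $S^{k-1}$, $h_K$ for the support function, $p_M$ for the metric projection onto a closed convex set $M$, and $P_L$ for the orthogonal projection onto a subspace $L$. The letter $c$ denotes constants. In terms of the support measures $\Lambda_j$, the Minkowski tensors are
\[
\Phi_j^{r,s}(K)=\frac{1}{r!s!}\frac{\omega_{n-j}}{\omega_{n-j+s}}\int a^ru^s\,\Lambda_j(K;d(a,u)),\quad j<n,
\qquad \Phi_n^{r,0}(K)=\frac1{r!}\int_Ka^r\,da,
\]
and $\Phi_n^{r,s}=0$ for $s>0$. It is convenient to combine the support measures into one measure on $\R^n\times\R^n$, given by
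\[
\Xi(M;f):=\int_{\R^n}f\big(p_M(z),z-p_M(z)\big)\,dz,\qquad \Xi(\emptyset;f):=0 .
\]
The local Steiner formula states that
\begin{equation}\label{steiner}
\Xi(M;f)=\int_Mf(a,0)\,da+\sum_{j=0}^{n-1}\omega_{n-j}\iint_0^\infty f(a,tu)\,t^{n-j-1}\,dt\,\Lambda_j(M;d(a,u)).
\end{equation}
So $\Xi$ extends additively to polyconvex sets, and
\begin{equation}\label{gen}
\Xi(M;f)=r!s!\sum_{j=0}^nt^{n-j+s}\Phi_j^{r,s}(M)\quad\text{for } f(a,y)=a^ry^s\e^{-\pi\|y\|^2/t^2},\ t>0.
\end{equation}
Let $f$ be bounded with bounded support. Then there is a ball $B$ with
\begin{equation}\label{bound}
|\Xi(M;f)|\le c\,\mathbf 1\{M\cap B\ne\emptyset\},\qquad M\in\cK.
\end{equation}
If $f$ is also continuous, then $\Xi(\cdot\,;f)$ is continuous on $\cK$.

The Monge--Amp\`ere measure of a convex function $u:\R^n\to\R$ is defined by $\MA(u)(\beta)=\lambda(\bigcup_{y\in\beta}\partial u(y))$. It has density $\det D^2u$ where $u$ is smooth, and it is vaguely continuous under locally uniform convergence. Almost no point lies in $\partial u(y)$ for two different $y$. See \cite[Ch.~1]{Gutierrez} for these facts. For $K\in\cK$ and a positive semidefinite matrix $A$ we put
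\[
H(K,A;\beta):=\MA\big(h_K+\tfrac12\langle A\cdot,\cdot\rangle\big)(\beta)=\lambda\big(\{b+Ay:y\in\beta,\ b\in\partial h_K(y)\}\big).
\]
Since $b\in\partial h_K(y)$ if and only if $b=p_K(b+y)$, we have, for positive definite $G$,
\begin{equation}\label{affine}
H(K,\Id;\beta)=\Xi(K;\R^n\times\beta),\qquad H(K,G^2;\beta)=\det G\;H(G^{-1}K,\Id;G\beta).
\end{equation}

Let $\cC_m$ be the space of symmetric bilinear forms on $\bigwedge^m\R^n$ spanned by the forms $\xi\otimes\xi$ with $\xi$ decomposable. It contains the matrix $\bigwedge^mA$ of $m$-minors of any symmetric matrix $A$. If $T\in\cC_m$ and $T(\xi,\xi)=0$ for all decomposable $\xi$, then $T$ is orthogonal to $\cC_m$ and hence zero. So finitely many of the functionals $T\mapsto T(\xi,\xi)$ form coordinates on $\cC_m$. For an orthonormal basis $(e_i)$ we write $e_I=\bigwedge_{i\in I}e_i$. The measures in the next lemma are well known (compare \cite{Fu89,Berndtsson}).

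\begin{lemma}\label{T}
There are $\cC_m$-valued Radon measures $T_m(K)$ on $\R^n$, $0\le m\le n$, translation invariant and vaguely continuous in $K\in\cK$, with the following properties. If $A$ has orthonormal eigenvectors $e_i$ and eigenvalues $\alpha_i\ge0$, then
\begin{equation}\label{expand}
H(K,A)=\sum_{m=0}^nH_m(K,A),\qquad H_m(K,A):=\sum_{|I|=m}T_m(K)(e_I,e_I)\prod_{i\notin I}\alpha_i\ \ge0 .
\end{equation}
In particular, $H(K,A)$ is a polynomial in $A$. Moreover, for $T=T_m(K)$:
\begin{itemize}
\item[{\rm(i)}] $T$ has density $\bigwedge^mD^2h_K$ where $h_K$ is smooth, and $T_n(K)=V_n(K)\delta_0$;
\item[{\rm(ii)}] $T_m(tK)=t^mT$ and $T(t\beta)=t^{n-m}T(\beta)$ for $t>0$;
\item[{\rm(iii)}] $T(y\wedge\xi,\cdot)=0$ for $\xi\in\bigwedge^{m-1}\R^n$, where $y$ is the variable of integration;
\item[{\rm(iv)}] $\sum_{i=0}^m(-1)^i\partial_{v_i}T(v_0\wedge\dots\widehat{v_i}\dots\wedge v_m,\cdot)=0$ as distributions, for $v_0,\dots,v_m\in\R^n$;
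\item[{\rm(v)}] $|T|(v+B^n)\le c\,V_m(K)$ for all $v\in\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_k\to h_K$ be mollifications, and let $\xi$ be a unit $m$-vector spanning a subspace $E$. Then $(\bigwedge^mD^2u_k)(\xi,\xi)\ge0$ is the coefficient of $t^{n-m}$ in $\det(D^2u_k+tP_{E^\perp})$. Hence $\bigwedge^mD^2u_k$ converges vaguely to a measure $T_m(K)$, and
\begin{equation}\label{coeff}
T_m(K)(\xi,\xi)\text{ is the coefficient of }t^{n-m}\text{ in }H(K,tP_{E^\perp}).
\end{equation}
This gives the continuity, \eqref{expand}, (i) and (ii). If $h_K$ is smooth outside $0$, then (iii) follows from $D^2h_K(y)y=0$, and such bodies are dense. Property (iv) passes to the limit from the closedness of the forms $d(\partial_{j_1}u_k)\wedge\dots\wedge d(\partial_{j_m}u_k)$. Finally, $\nabla u_k$ takes values in $K$. So the integral of $(\bigwedge^mD^2u_k)(\xi,\xi)$ over any flat parallel to $E$ is at most $\cH^m(P_EK)\le V_m(K)$, which gives (v).
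\end{proof}

\section{A Translative Integral Formula}\label{transl}

The metric projection $p_C$ is $1$-Lipschitz and is the gradient of a convex function. Therefore $Dp_C$ exists almost everywhere and is positive semidefinite.

\begin{theorem}\label{trans}
Let $C\ne\emptyset$ be closed and convex, let $K\in\cK$, and let $f\ge0$ be measurable. Then
\[
\int_{\R^n}\Xi(C\cap(K+x);f)\,dx=\int_{\R^n}\int_{\R^n}f\big(p_C(z),z-p_C(z)+y\big)\,H(K,Dp_C(z);dy)\,dz .
\]
\end{theorem}

\begin{proof}
For $z,z'\in\R^n$ write $a=p_C(z)$, $w=z-a$, $b=p_K(z')$, $y=z'-b$, and, where they exist, $A=Dp_C(z)$, $A'=Dp_K(z')$.

For fixed $A$, the Lipschitz map $z'\mapsto b+Ay$ has Jacobian $J(A,z')=|\det(A'+A(\Id-A'))|$. Almost every point has at most one preimage, since the point determines $y$ and then $b$. By the area formula, $H(K,A)$ is the image of $J(A,z')\,dz'$ under $z'\mapsto y$.

Now consider the Lipschitz map $\Psi(z,z')=(x,v):=(a-b,\,a+w+y)$. Its Jacobian is
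\[
\left|\det\begin{pmatrix}A&-A'\\ \Id&\Id-A'\end{pmatrix}\right|=J(A,z').
\]
The vector $w+y$ is a normal of $M_x:=C\cap(K+x)$ at $a$, so $a=p_{M_x}(v)$. The image of $\Psi$ lies in $(C-K)\times\R^n$. If $x\in\operatorname{int}(C-K)$, then the relative interiors of $C$ and $K+x$ meet, and each normal cone of $M_x$ is the sum of the normal cones of $C$ and $K+x$ \cite[Cor.~23.8.1]{Rockafellar}. Hence every $(x,v)$ with such an $x$ has a preimage.

The preimage is unique for almost all $(x,v)$. Indeed, $g(x)=\frac12\operatorname{dist}(v,M_x)^2$ is convex, and for $a'\in M_{x'}$ we have
\[
\tfrac12\|v-a'\|^2\ge g(x)-\langle w+y,a'-a\rangle\ge g(x)-\langle y,x'-x\rangle .
\]
So $-y\in\partial g(x)$. This determines $y$ for almost all $x$, and then $a$, $b$ and $w$ are determined as well. The area formula for $\Psi$ now shows that the left-hand side of the assertion equals $\iint f(a,w+y)J(A,z')\,dz'\,dz$, which is the right-hand side.
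\end{proof}

\section{Densities and the Intersection Product}\label{dens}

Let $\cM$ be the Banach space of signed Borel measures $\sigma$ on $\cK_0$ with
\[
\|\sigma\|:=\int V_n(K+B^n)\,|\sigma|(dK)<\infty .
\]
We identify a convex body with its translate in $\cK_0$ and write $\varphi(\sigma)=\int\varphi\,d\sigma$ for translation invariant $\varphi$, with the convention $\varphi(\emptyset)=0$. In particular $T_m(\sigma)$ and $H(\sigma,A)$ are defined. The measure $T_m(\sigma)$ has the homogeneity in $\beta$ from Lemma \ref{T}(ii), satisfies (iii) and (iv), and satisfies (v) with the bound $c\|\sigma\|$. By \eqref{int}, Boolean models correspond to the nonzero nonnegative elements $\rho=\gamma\Q$ of $\cM$, and $\gamma=V_0(\rho)$.

Define a product on $\cM$ by
\[
\varphi(\sigma\tau):=\iiint\varphi(K\cap(M+x))\,dx\,\sigma(dK)\,\tau(dM).
\]
This is the construction underlying Alesker's product of valuations \cite{Alesker,Fu16} and Wannerer's intersection product of polytopes \cite{Wannerer}. We use it for measures, because we shall need their order. By Fubini's theorem the product is commutative and associative, $V_n(\sigma\tau)=V_n(\sigma)V_n(\tau)$, and
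\begin{equation}\label{submult}
\int V_n\big((K\cap(M+x))+B^n\big)\,dx\le V_n(K+B^n)\,V_n(M+B^n).
\end{equation}
So $\cM$ is a Banach algebra, to which we adjoin a unit $1$. For $G\in GL_n$, let $\sigma_G$ be $|\det G|^{-1}$ times the image of $\sigma$ under $K\mapsto GK$. The map $\sigma\mapsto\sigma_G$ is an automorphism. For $G=t\,\Id$, $t>0$, we write $\sigma_t$. Then $T_m(\sigma_t)=t^{m-n}T_m(\sigma)$.

For a closed convex set $C\neq\emptyset$ put
\[
\cL_C(\sigma;f):=\iint\Xi(C\cap(K+x);f)\,dx\,\sigma(dK).
\]
By \eqref{bound}, $\cL_C(\sigma)$ is a signed Radon measure. Theorem \ref{trans} gives
\begin{equation}\label{L}
\cL_C(\sigma;f)=\iint f\big(p_C(z),z-p_C(z)+y\big)\,H(\sigma,Dp_C(z);dy)\,dz .
\end{equation}
The same formula for $|f|$ and $|\sigma|$ justifies all applications of Fubini's theorem below. We call $\sigma$ \emph{invisible in $C$} if $\cL_C(\sigma)=0$. Let
\[
\cN:=\{\sigma\in\cM:T_m(\sigma)=0\text{ for }m=0,\dots,n\}.
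\]
By \eqref{L}, the elements of $\cN$ are invisible in every $C$.

\begin{lemma}\label{null}
We have $\sigma\in\cN$ if and only if $V_0(\sigma\delta_M)=\int V_n(K-M)\,\sigma(dK)=0$ for all $M\in\cK$. The space $\cN$ is a closed ideal, and the local characteristics depend only on $\rho$ modulo $\cN$.
\end{lemma}

\begin{proof}
If $\sigma\in\cN$, then $\cL_M(\sigma)=0$, and \eqref{gen} with $r=s=0$ gives $V_0(\sigma\delta_M)=0$. Conversely, assume that $V_0(\sigma\delta_M)=0$ for all $M$. Insert $-M=sB^n+tM'$ and expand in $s$ and $t$. We find that $V_n(\sigma)=0$ and that the integrated area measures $\int S_j(K,\cdot)\,\sigma(dK)$, $j<n$, annihilate all support functions. So they vanish, and $H(\sigma,\Id)=0$ by \eqref{steiner} and \eqref{affine}. The assumption is inherited by every $\sigma_G$. By \eqref{affine}, $H(\sigma,A)=0$ for all positive definite $A$, and hence for all $A$. Now \eqref{coeff} yields $\sigma\in\cN$.

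The criterion shows that $\cN$ is closed. It is an ideal, since $V_0(\sigma\tau\delta_M)=\int V_0(\sigma\delta_{M'})\,(\tau\delta_M)(dM')$. The last assertion follows from the expansions just used.
\end{proof}

We call $\sigma$ \emph{pure of degree $m$} if $T_l(\sigma)=0$ for all $l\ne m$. By Vandermonde inversion, suitable linear combinations $\sigma^{(m)}$ of $\sigma_1,\dots,\sigma_{n+1}$ are pure of degree $m$ and satisfy $T_m(\sigma^{(m)})=T_m(\sigma)$. The \emph{degree} of $\sigma\notin\cN$ is the largest $m$ with $T_m(\sigma)\ne0$.

\begin{lemma}\label{log}
If $\rho,\rho'\in\cM$ and $\e^{-\rho}-\e^{-\rho'}\in\cN$, then $\rho-\rho'\in\cN$.
\end{lemma}

\begin{proof}
For $\sigma=\rho'-\rho$ we have $1-\e^{-\sigma}\in\cN$. Since $V_n$ is multiplicative, $V_n(\sigma)=0$. Suppose that $\sigma\notin\cN$. Then its degree $m$ is smaller than $n$. From $(\tau\tau')_t=\tau_t\tau'_t$ we see that a product of pure elements of degrees $l$ and $l'$ is pure of degree $l+l'-n$, and lies in $\cN$ if this number is negative. Hence $T_m(\sigma^k)=0$ for $k\ge2$, and $T_m(1-\e^{-\sigma})=T_m(\sigma)\ne0$. This is a contradiction.
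\end{proof}

With a Boolean model we now associate
\[
\zeta:=1-\e^{-\rho}\in\cM,\qquad \overline H(Z,A):=H(\zeta,A).
\]
Let $\varphi$ be a measurable additive functional on polyconvex sets which is bounded on the convex bodies contained in $W\in\cK$. In our notation, \cite[Thm.~9.1.2]{SW} states that $\varphi(Z\cap W)$ is integrable and
\begin{equation}\label{basic}
\E[\varphi(Z\cap W)]=\iint\varphi(W\cap(K+x))\,dx\,\zeta(dK).
\end{equation}
Let $\varphi$ be $V_n$ or $\Phi_j^{0,s}$, and let $W$ be a window. As $t\to\infty$, the quotient $\int\varphi(tW\cap(K+x))\,dx/V_n(tW)$ tends to $\varphi(K)$. By \eqref{submult} it is dominated by $c\,V_n(K+B^n)$. Therefore
\[
\overline\varphi(Z):=\lim_{t\to\infty}\frac{\E[\varphi(Z\cap tW)]}{V_n(tW)}=\varphi(\zeta).
\]
A finite signed measure on a compact set is determined by its moments. Hence, by \eqref{steiner} and \eqref{affine}, the densities in Theorem \ref{main}(d) carry the same information as $\overline H(Z,\Id)$.

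\section{Mean Value Formulas and Their Inversion}\label{mean}

\subsection{Stationary Boolean Model}

\begin{theorem}\label{formula}
Let $Z$ be a stationary Boolean model with convex grains, let $W\in\cK$, and let $f$ be measurable with $|f(a,y)|\le c\,\e^{-\|y\|}$ on $W\times\R^n$. Then
\[
\E[\Xi(Z\cap W;f)]=\int_{\R^n}\int_{\R^n}f\big(p_W(z),z-p_W(z)+y\big)\,\overline H(Z,Dp_W(z);dy)\,dz .
\]
The measure $\overline H(Z,A)$ is a polynomial in $A$, and for positive definite $A$ it satisfies
\[
\overline H(Z,A;\beta)=\overline H(A^{-1/2}Z,\Id;A^{1/2}\beta).
\]
\end{theorem}

\begin{proof}
Apply \eqref{basic} to $\Xi(\cdot\,;f)$ and use \eqref{L}. The model $GZ$ corresponds to $\rho_G$, and hence to $\zeta_G$. So the last relation follows from \eqref{affine}.
\end{proof}

With $f$ as in \eqref{gen}, the left-hand side is $r!s!\sum_jt^{n-j+s}\E[\Phi_j^{r,s}(Z\cap W)]$. Thus one identity gives all the mean values computed in \cite[Thms.~5.2 and 5.4]{HHKM}. They are the normalized moments of the mean support measures of $Z\cap W$, and therefore carry the same information as $\cL_W(\zeta)$.

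\subsection{Reduction to a Linear Problem}

The data depend nonlinearly on $\rho$. Nevertheless, uniqueness is decided by the kernel of a linear map.

\begin{theorem}\label{linear}
Let $L$ be a linear map defined on $\cM$.
\begin{itemize}
\item[{\rm(i)}] If $\ker L\subset\cN$, then $L(\zeta)$ determines the local characteristics.
\item[{\rm(ii)}] Otherwise, every neighbourhood of any $\rho_0\ge0$ in $\cM$ contains two Boolean models $\rho,\rho'$ with $L(\zeta)=L(\zeta')$ and $\gamma\ne\gamma'$.
\end{itemize}
In particular, a window $W$ is determining if and only if the mean values \eqref{data} determine the intensity, and this holds if and only if $\ker\cL_W=\cN$.
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{null} and \ref{log}. For (ii), let $\sigma\in\ker L\setminus\cN$. Since $\e^{\rho_0}$ is invertible, $\sigma\e^{\rho_0}\notin\cN$. So there is a window $M$ with $V_0(\sigma\e^{\rho_0}\delta_M)\ne0$. This number is the derivative of $s\mapsto V_0(\sigma\e^{\rho_0+s\delta_M})$ at $0$. Hence $\rho_1=\rho_0+s\delta_M$ satisfies $V_0(\sigma\e^{\rho_1})\ne0$ for all small $s>0$. Fix such an $s$.

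For small $t>0$ put $F(\rho)=\log(1+t\sigma\e^\rho)$. On the closed unit ball around $\rho_1$, the norm and the Lipschitz constant of $F$ are $O(t)$. Taking the positive part of a measure is $1$-Lipschitz on $\cM$. So $\rho\mapsto\rho_1+F(\rho)^+$ has a fixed point $\rho=\rho_1+O(t)$. Put
\[
\rho':=\rho-F(\rho)=\rho_1+F(\rho)^- .
\]
Then $\rho,\rho'\ge\rho_1$ define Boolean models. We have $\e^{-\rho'}=\e^{-\rho}(1+t\sigma\e^\rho)=\e^{-\rho}+t\sigma$, so $L(\zeta)=L(\zeta')$. Finally,
\[
\gamma-\gamma'=V_0(F(\rho))=t\,V_0(\sigma\e^{\rho_1})+O(t^2)\ne0 .\qedhere
\]
\end{proof}

\begin{remark}\label{bounded}
The measures concentrated on windows of circumradius at most a given number form a closed subalgebra, which is stable under taking positive parts. If $\sigma$ and $\rho_0$ lie in such a subalgebra, then, after enlarging the radius to include $M$, so do $\rho$ and $\rho'$.
\end{remark}

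\subsection{Information from the Boundary of the Window}

For $T=T_m(\sigma)$ with $m\ge2$ we use the contractions
\[
R(v,w)=\sum_{|J|=m-1}T(v\wedge e_J,w\wedge e_J),\qquad
R_2(v,w)=\sum_{|J|=m-2}T(v\wedge w\wedge e_J,v\wedge w\wedge e_J).
\]
They do not depend on the orthonormal basis. By \eqref{expand}, for orthonormal $v,w$,
\begin{equation}\label{contr}
H_m(\sigma,\Id)=\tr T,\qquad H_m(\sigma,P_{w^\perp})=R(w,w),\qquad H_m(\sigma,P_{\{v,w\}^\perp})=R_2(v,w).
\end{equation}

Let $C$ be polyhedral. For a face $F$, let $L(F)$ be its direction space and $N(C,F)$ its normal cone. We have $Dp_C=P_{L(F)}$ on $\relint F+\relint N(C,F)$. So \eqref{L} becomes
\begin{equation}\label{poly}
\cL_C(\sigma;g\otimes\psi)=\sum_F\int_Fg\,d\cH^{\dim F}\int_{N(C,F)}\int\psi(w+y)\,H(\sigma,P_{L(F)};dy)\,\cH^{n-\dim F}(dw).
\end{equation}

\begin{lemma}\label{face}
Let $F$ be a face of a polyhedral set $C$ such that $N(C,F)$ is generated by linearly independent vectors $w_1,\dots,w_k$, $k\ge0$. For each $\varphi\in C_c^\infty(\R^n)$ there are a bounded Borel set $\beta$ and $\psi\in C_c^\infty(\R^n)$ with
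\[
\cL_C(\sigma;\mathbf 1_\beta\otimes\psi)=\int\varphi\,dH(\sigma,P_{L(F)})\qquad\text{for all }\sigma\in\cM .
\]
If $\sigma$ is invisible in $C$, then $H_m(\sigma,P_{L(F)})=0$ for all $m$.
\end{lemma}

\begin{proof}
Take $\beta\subset\relint F$ of positive measure, and let $\psi$ be a suitable multiple of $\partial_{w_1}\cdots\partial_{w_k}\varphi$. Integration of $\psi(w+y)$ over $w\in N(C,F)$ returns a multiple of $\varphi(y)$. The measures $H_m$ are separated by their different homogeneity.
\end{proof}

\begin{lemma}\label{curved}
Let $\sigma$ be pure of degree $m\ge2$ and invisible in $C$. Suppose that $\partial C$ is a smooth hypersurface near $a$, with outer unit normal $w$, principal directions $e_i$ and principal curvatures $\varkappa_i$ at $a$. Then $\sum_i\varkappa_iR_2(w,e_i)=0$.
\end{lemma}

\begin{proof}
Let $a$ vary in the smooth part of $\partial C$ and write $z=a+tw$, $t>0$. Then $dz=\prod_i(1+t\varkappa_i)\,dt\,\cH^{n-1}(da)$, and $Dp_C(z)$ has the eigenvalues $(1+t\varkappa_i)^{-1}$ for $e_i$ and $0$ for $e_n:=w$. By \eqref{expand},
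\[
\prod_i(1+t\varkappa_i)\,H(\sigma,Dp_C(z))=\sum_{|I|=m,\ n\in I}T(e_I,e_I)\prod_{i\in I\setminus\{n\}}(1+t\varkappa_i)=:\sum_kt^kG_k,
\]
where $G_1=\sum_i\varkappa_iR_2(w,e_i)$. By \eqref{L}, for almost every $a$ the Radon measures
\[
\psi\mapsto\int_0^\infty t^k\int\psi(tw+y)\,G_k(dy)\,dt
\]
add up to zero. They are homogeneous of the distinct degrees $n-m+k+1$, so each of them vanishes. For $k=1$ and $\psi=\partial_w^2\varphi$ we get $\int\varphi\,dG_1=0$. Since $G_1$ depends continuously on $a$, it vanishes for all $a$.
\end{proof}

The support cone of $C$ at $a\in C$ is the closure of $\bigcup_{t>0}t(C-a)$. Its polar cone is the normal cone of $C$ at $a$.

\begin{lemma}\label{blowup}
Let $\sigma\notin\cN$ have degree $m$ and be invisible in a closed convex set $C$ with interior points. Then $\sigma^{(m)}$ is invisible in every support cone $C'$ of $C$.
\end{lemma}

\begin{proof}
The measure $t^{n-m}\sigma_t$ is invisible in $C_t=t(C-a)$. Modulo $\cN$ it equals $\sum_{l\le m}t^{l-m}\sigma^{(l)}$. Let $t\to\infty$. For $x\in\operatorname{int}(C'-K)$ we have $C_t\cap(K+x)\to C'\cap(K+x)$, and for $x\notin C'-K$ these sets are empty. By \eqref{bound} and dominated convergence, $\cL_{C_t}(\sigma^{(l)};f)\to\cL_{C'}(\sigma^{(l)};f)$ for continuous $f$ with compact support. Hence $\cL_{C'}(\sigma^{(m)})=0$.
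\end{proof}

\subsection{Arbitrary Windows in Dimensions up to Five}

We first record what follows from a vanishing trace. The analogy between (ii) and (iii) below is suggested by the Fourier transform of valuations, as described in \cite{FW}.

\begin{lemma}\label{ident}
Let $T=T_m(\sigma)$ and assume that $\tr T=0$.
\begin{itemize}
\item[{\rm(i)}] If $m\in\{0,1,n-1,n\}$, then $T=0$.
\item[{\rm(ii)}] If $m=2$, then $R=0$ implies $T=0$, and
\[
\Delta R_2(v,w)=\partial_v^2R(w,w)+\partial_w^2R(v,v)-2\partial_v\partial_wR(v,w).
\]
\item[{\rm(iii)}] If $m=n-2\ge2$, then $R=0$ implies $T=0$. Moreover $\operatorname{div}R=0$, and on $\R^n\setminus\{0\}$ we have, with $\bar v=P_{y^\perp}v$,
\[
R_2(v,w)=\|\bar v\|^2R(w,w)+\|\bar w\|^2R(v,v)-2\langle\bar v,\bar w\rangle R(v,w).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In Lemma \ref{T}(iv), take the vectors $v$ and $e_i$, $i\in I$, insert $e_I$ in the second argument, and sum over $I$. This gives $\sum_i\partial_iR(v,e_i)=\partial_v\tr T=0$ for $m\ge1$, where $R=T$ if $m=1$. We also use that a harmonic distribution on $\R^n$ which is homogeneous of negative degree is zero, being a smooth function.

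(i) The cases $m=0$ and $m=n$ are trivial. For $m=1$, Lemma \ref{T}(iv) gives $\Delta T(v,w)=\partial_v\sum_i\partial_iT(e_i,w)=0$, so $T=0$. For $m<n$ the measure $T$ has no atom at $0$. By Lemma \ref{T}(iii), its density with respect to $|T|$ at $y$ is a form on $\bigwedge^my^\perp$. For $m=n-1$ this space is one-dimensional, so the trace determines $T$.

(ii) Here $R_2(v,w)=T(v\wedge w,v\wedge w)$, and Lemma \ref{T}(iv) reads
\[
\partial_iT(v\wedge w,\cdot)=\partial_vT(e_i\wedge w,\cdot)-\partial_wT(e_i\wedge v,\cdot).
\]
Applying this to both arguments of $T$ and summing over $i$ gives the formula. If $R=0$, then every $T(v\wedge w,v\wedge w)$ is harmonic, and so $T=0$.

(iii) The density of $T$ at $y$ can be diagonalized as $\sum_{i=1}^{n-1}\tau_i\,\xi_i\otimes\xi_i$, where $e_1,\dots,e_{n-1}$ is an orthonormal basis of $y^\perp$ and $\xi_i=\bigwedge_{j\ne i}e_j$. We have $\sum\tau_i=0$. With $v_i=\langle v,e_i\rangle$, the density of $R(v,w)$ is $\sum_i\tau_i(\langle\bar v,\bar w\rangle-v_iw_i)=-\sum_i\tau_iv_iw_i$. In particular, $R$ determines $T$. The density of $R_2(v,w)$ is
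\[
\sum_i\tau_i\Big[(\|\bar v\|^2-v_i^2)(\|\bar w\|^2-w_i^2)-(\langle\bar v,\bar w\rangle-v_iw_i)^2\Big],
\]
and expanding the bracket gives the formula.
\end{proof}

\begin{theorem}\label{degree}
If $\sigma\notin\cN$ is invisible in a window $W$, then its degree $m$ satisfies $3\le m\le n-3$.
\end{theorem}

\begin{proof}
Put $T=T_m(\sigma)\ne0$. Let $\mathcal T$ be the family of closed convex cones with interior points in which $\sigma^{(m)}$ is invisible. By Lemma \ref{blowup}, it contains the support cones of $W$ and the support cones of its own members. In particular $\R^n\in\mathcal T$, so $\tr T=0$ by Lemma \ref{face}. In view of Lemma \ref{ident}(i), it remains to exclude the two cases
\[
\text{(A)}\quad m=2,\qquad\qquad\text{(B)}\quad m=n-2\ge3 .
\]
In both of them $R\ne0$, by Lemma \ref{ident}.

\medskip\noindent\emph{Step 1: localization.} For an open set $O$, let $\mathcal Q(O)$ be the space of quadratic forms $\int\varphi\,dR$ with $\varphi\in C_c(O)$. In case (A) let $O=\R^n$. In case (B) choose $O\subset\R^n\setminus\{0\}$ such that $\dim\mathcal Q(O)$ is positive and as small as possible. If $\mu$ is a linear functional of $R$ that is nonzero on $O$, then $\mathcal Q(O\setminus\supp\mu)$ is a proper subspace of $\mathcal Q(O)$, and so it is trivial. Thus in case (B), for such $\mu$ and continuous $g$,
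\begin{equation}\label{supp}
g\mu=0\text{ on }O\quad\Longrightarrow\quad gR=0\text{ on }O .
\end{equation}

\noindent\emph{Step 2: a minimal cone.} The normal cones of $W$ cover $\R^n$. Hence there is $C\in\mathcal T$ such that some form in $\mathcal Q(O)$ does not vanish on the polar cone $N=C^\circ$. Choose $C$ such that $d=\dim N$ is minimal, and put $U=\lin N$. The cone $N$ is pointed, since $C$ has interior points. If $d=1$, then $C$ is a half-space, and Lemma \ref{face} and \eqref{contr} give $R(w,w)=0$ for $w\in N$. So $d\ge2$.

Each relative boundary point of $N$ lies in a proper exposed face $N\cap a^\perp$ with $a\in C$. This face is the polar of the support cone of $C$ at $a$. By minimality, all forms in $\mathcal Q(O)$ vanish on the relative boundary of $N$.

Let $N_0$ be a compact cross-section of $N$, and let $o\in\relint N_0$. On every line through $o$ in the affine hull of $N_0$, a form $q\in\mathcal Q(O)$ has two distinct roots, on opposite sides of $o$. If $q(o)=0$, it follows that $q|_U=0$. So the restrictions to $U$ are multiples of a single form $q$ with $q(o)<0$. On each of these lines $q$ has a positive leading coefficient. Hence $N_0$ is an ellipsoid, $q$ has signature $(d-1,1)$ on $U$, and $N$ is one half of $\{q\le0\}$. We conclude that
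\[
R(v,w)=q(v,w)\,\mu\quad\text{on }O,\qquad v,w\in U,
\]
with a scalar measure $\mu$ which is nonzero on $O$. We shall derive the contradiction $\mu=0$.

\medskip\noindent\emph{Step 3: equations for $\mu$.} Suppose that $d=2$, and let $v,w$ generate $N$. Then $q(v,v)=q(w,w)=0\ne q(v,w)$. Lemma \ref{face} and \eqref{contr} give $R_2(v,w)=0$. By Lemma \ref{ident},
\begin{equation}\label{d2}
\text{(A)}\quad\partial_v\partial_w\mu=0,\qquad\qquad\text{(B)}\quad\langle\bar v,\bar w\rangle\mu=0\text{ on }O .
\end{equation}

Suppose that $d\ge3$. Then $C$ is the sum of $U^\perp$ and an elliptic cone in $U$. Every unit vector $w$ in the relative boundary of $N$ is the normal of $C$ at a smooth boundary point, where $d-2\ge1$ principal curvatures $\varkappa_i$ are positive and the others vanish. The Gauss map takes its values in the relative boundary of $N$. So the directions $e_i$ with $\varkappa_i>0$ are tangent to this boundary, that is, $e_i\in U$ and $q(w,e_i)=0$. As $e_i$ is not parallel to $w$, we have $q(e_i,e_i)>0$. Since also $q(w,w)=0$, Lemmas \ref{curved} and \ref{ident} give
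\begin{equation}\label{d3}
\text{(A)}\quad\partial_w^2\mu=0,\qquad\qquad\text{(B)}\quad\|\bar w\|^2\mu=0\text{ on }O .
\end{equation}

\noindent\emph{Step 4: case {\rm(A)}.} Let $0\ne u\in U$, and choose $u'\in U$ with $q(u,u')=1$. Then $\mu=R(u,u')$. Lemma \ref{T}(iii) gives $R(y,u')=0$, so for $\varphi\in C_c(\R^n)$,
\[
t\int\varphi(y-tu)\,\mu(dy)=-\int\varphi(y-tu)\,R(y-tu,u')(dy).
\]
By Lemma \ref{T}(v), the right-hand side is bounded in $t$. So the translates of $\mu$ along $u$ tend to zero vaguely. By \eqref{d2} or \eqref{d3}, we have $\partial_v\partial_w\mu=0$ for some nonzero $v,w\in U$. The distribution $\partial_w\mu$ is invariant under translations along $v$, and these translates tend to zero. Hence $\partial_w\mu=0$. The same argument along $w$ gives $\mu=0$.

\medskip\noindent\emph{Step 5: case {\rm(B)}.} If $d\ge3$, then by \eqref{d3} the restriction of $\mu$ to $O$ is concentrated on the line $\R w$. This holds for two linearly independent vectors $w$, so $\mu=0$ on $O$.

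If $d=2$, put $g(y)=\langle v,w\rangle\|y\|^2-\langle v,y\rangle\langle w,y\rangle$. By \eqref{d2} and \eqref{supp}, $gR=0$ on $O$. Taking the divergence and using $\operatorname{div}R=0$, we obtain $R(\nabla g,\cdot)=0$ on $O$. Since $R(y,\cdot)=0$ and $R(w,w)=0$ there,
\[
0=R(\nabla g,w)=-\langle w,y\rangle\,q(v,w)\,\mu .
\]
By \eqref{supp} again, $\langle w,y\rangle R=0$ on $O$. Taking the divergence once more gives $R(w,\cdot)=0$. Thus $\mu=0$ on $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)} and of the first half of {\rm(d)}]
For $n\le5$, Theorem \ref{degree} shows that $\ker\cL_W=\cN$ for every window. For $n\le3$, Lemma \ref{ident}(i) shows that $H(\sigma,\Id)=0$ implies $\sigma\in\cN$. Both assertions now follow from Theorem \ref{linear}(i).
\end{proof}

\section{Examples}\label{ex}

\subsection{The Permutohedron and Typical Windows}

Let $v_0,\dots,v_n$ be affinely independent, and let $z_1,\dots,z_l$, $l=\binom{n+1}2$, be the vectors $v_j-v_i$ with $i<j$. The zonotope $\Pi=\sum_k[0,z_k]$ is a simple polytope. If the $v_i$ are the vertices of a regular simplex, it is the regular permutohedron, for instance a hexagon for $n=2$ and a truncated octahedron for $n=3$. The direction spaces of its faces are the spaces $L_J=\lin\{z_k:k\in J\}$, $J\subset\{1,\dots,l\}$.

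\begin{lemma}\label{span}
If $H(\sigma,P_{L_J})=0$ for all $J$, then $\sigma\in\cN$.
\end{lemma}

\begin{proof}
Every symmetric matrix can be written as $A=\sum_kt_kz_kz_k^\top$. For any matrix $A'$, the polynomial $\det(A'+A)$ is affine in each $t_k$. The coefficient of $\prod_{k\in J}t_k$ is zero if the $z_k$, $k\in J$, are linearly dependent. Otherwise it is $\|\bigwedge_{k\in J}z_k\|^2$ times the principal minor of $A'$ on $L_J^\perp$. Hence $H(\sigma,A)$ is a linear combination of the measures $H_{n-\dim L_J}(\sigma,P_{L_J})$. These vanish by homogeneity, and \eqref{coeff} gives $\sigma\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Let $\mathcal P$ be the set of simple polytopes which have a face with direction space $L_J$ for each $J$. By Lemmas \ref{face} and \ref{span} and Theorem \ref{linear}, every member of $\mathcal P$ is determining. In particular, $\Pi$ is determining. The set $\mathcal P$ is dense. Indeed, for a polytope $P$, a small generic parallel displacement of the facets of $P+\varepsilon\Pi$ gives a simple polytope whose normal fan refines that of $\Pi$.

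Fix a countable subset of $C_c^\infty(\R^n)$ which separates signed Radon measures. Consider the countably many functionals $\ell(\sigma)=\int\varphi\,dH(\sigma,P_{L_J})$ with $\varphi$ in this set. For $k\ge1$, let $\mathcal O(\ell,k)$ be the set of windows $W$ for which there is $f\in C_c(\R^n\times\R^n)$ with
\[
\sup_{K\in\cK}\frac{|\ell(\delta_K)-\cL_W(\delta_K;f)|}{V_n(K+B^n)}<\frac1k .
\]
If $W$ lies in all these sets and $\sigma$ is invisible in $W$, then $\ell(\sigma)=0$ for all $\ell$, and so $\sigma\in\cN$. It suffices to show that $\mathcal O(\ell,k)$ contains $\mathcal P$ and is open.

Let $W\in\mathcal P$. Lemma \ref{face} represents $\ell$ exactly, with $f=\mathbf 1_\beta\otimes\psi$. By \eqref{bound}, applied to $\mathbf 1_W\otimes|\psi|$, each double integral of $\psi$ in \eqref{poly} is bounded by $c\|\sigma\|$. So we may replace $\mathbf 1_\beta$ by a continuous function which is close to it in $L^1$ with respect to the sum of the Hausdorff measures on the faces. Thus $W\in\mathcal O(\ell,k)$.

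For the openness, fix $f$ and a window $W$, and place the origin in the interior of $W$. Let $(1-\varepsilon^2)W\subset W'\subset(1+\varepsilon^2)W$ with $\varepsilon<1/2$. Suppose first that $K+x$ contains a point of $(1-\varepsilon)W$. The homothety with this centre and ratio $1-2\varepsilon$ maps $(1+\varepsilon^2)W\cap(K+x)$ into $(1-\varepsilon^2)W\cap(K+x)$. So $W'\cap(K+x)$ and $W\cap(K+x)$ have Hausdorff distance at most $c\varepsilon$. The other $x$ for which $K+x$ meets $W$ or $W'$ form a set of volume at most
\[
V_n((1+\varepsilon^2)W-K)-V_n((1-\varepsilon)W-K)\le c\,\varepsilon\,V_n(K+B^n).
\]
Since $\Xi(\cdot\,;f)$ is bounded and uniformly continuous on the convex bodies in $2W$, we obtain $|\cL_{W'}(\delta_K;f)-\cL_W(\delta_K;f)|\le o(1)\,V_n(K+B^n)$ as $\varepsilon\to0$, uniformly in $K$. Hence $\mathcal O(\ell,k)$ is open.
\end{proof}

\subsection{Balls, Boxes and Densities}

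For $n\ge4$ there are translation invariant continuous valuations which are not limits of integrals against area measures. This follows from the $SO(n)$-decomposition of Alesker, Bernig and Schuster \cite{ABS}; see also \cite{KW}. The following construction is modelled on the types $(2,2)$ and $(2,2,2)$ of that decomposition, but no representation theory is needed to verify it.

\begin{lemma}\label{det}
Let $m\in\{2,3\}$ and $n\ge2m$. There is a finite linear combination $\sigma\notin\cN$ of Dirac measures at windows such that $H(\sigma,\Id)=0$. For $m=3$, moreover, $H(\sigma,A)=0$ if $A$ is diagonal or a multiple of a projection $P_{w^\perp}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. Write $[A_1,\dots,A_m]$ for the coefficient of $t_1\cdots t_m$ in $\bigwedge^m(\sum_it_iA_i)$. It is symmetric and multilinear. For $1\le i,j\le m$ put $f_{ij}(y)=y_iy_{m+j}/\|y\|$, and define, for $y\ne0$,
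\[
T(y)=\sum_{\pi\in S_m}\sgn\pi\,\big[D^2f_{1\pi(1)}(y),\dots,D^2f_{m\pi(m)}(y)\big].
\]
For small $t_i$, the function $\|y\|+\sum_it_if_{i\pi(i)}(y)$ is the support function of a window. The density of $T_m$ for this window is a polynomial in $t_1,\dots,t_m$, and the coefficients of a polynomial are linear combinations of finitely many of its values. Passing to the pure part, we obtain a finite combination $\sigma$ of Dirac measures which is pure of degree $m$ and for which $T_m(\sigma)$ has density $T$.

To see that $T\ne0$, take $y=(e_1+e_{m+1})/\sqrt2$ and the following vectors in $y^\perp$:
\[
u_1=u_1'=(e_1-e_{m+1})/\sqrt2,\qquad u_i=e_i,\quad u_i'=e_{m+i}\quad(2\le i\le m).
\]
On $y^\perp$ we have $D^2f_{ij}=e_i\otimes e_{m+j}+e_{m+j}\otimes e_i-y_iy_{m+j}\Id$. So the matrix $(D^2f_{ij}(u_k,u_l'))_{k,l}$ has a single nonzero entry $c_{ij}$, at position $(i,j)$. Here $c_{11}=-3/2$, and $c_{1j}=-c_{i1}=1/\sqrt2$ and $c_{ij}=1$ for $i,j\ge2$. It follows that
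\[
T(y)(u_1\wedge\dots\wedge u_m,\,u_1'\wedge\dots\wedge u_m')=\sum_\pi\prod_ic_{i\pi(i)}<0,
\]
because each product equals $-3/2$ or $-1/2$. Thus $\sigma\notin\cN$.

Put $E=\lin\{e_1,\dots,e_m\}$ and $E'=\lin\{e_{m+1},\dots,e_{2m}\}$. Let $\vartheta$ be the reflection in $u^\perp$, where $0\ne u\in E\cup E'$. Composition with $\vartheta$ transforms the rows or the columns of the array $(f_{ij})$ by a matrix of determinant $-1$. Since $T$ is alternating in the rows and in the columns, we get
\begin{equation}\label{refl}
T(y)(\vartheta\xi,\vartheta\xi')=-T(y)(\xi,\xi')\qquad\text{if }u\perp y .
\end{equation}
There is always such a $u\in E$, and hence $\tr T(y)=0$.

Now let $m=3$. Given $w$, there is a nonzero $u\in E$ orthogonal to $y$ and $w$, so \eqref{refl} gives $R(y)(w,w)=0$. Given $I$ with $|I|=3$, one of the spaces $E$ and $E'$ contains at most one of the vectors $e_i$, $i\in I$. That space contains a nonzero $u$ orthogonal to $y$ and to all these $e_i$, so \eqref{refl} gives $T(y)(e_I,e_I)=0$. The assertions now follow from \eqref{expand} and \eqref{contr}.
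\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)} and of the second half of {\rm(d)}]
For $n\ge4$, apply Theorem \ref{linear}(ii) to $L=H(\cdot\,,\Id)$, with $\sigma$ from Lemma \ref{det} for $m=2$.

For $n\ge6$, take $m=3$. If $W$ is a ball, then $Dp_W$ is almost everywhere the identity or a multiple of some $P_{w^\perp}$. If $W$ is an axis-parallel box, then $Dp_W$ is diagonal. By \eqref{L}, $\sigma$ is invisible in all these windows, and Theorem \ref{linear}(ii) applies to the family $L=(\cL_W)_W$. In both cases, Remark \ref{bounded} shows that the grains can be chosen uniformly bounded and with interior points.
\end{proof}

\begin{remark}
By Theorem \ref{linear}(ii), such pairs of models occur arbitrarily close to every Boolean model. For $n\ge6$ we have no geometric description of all determining windows beyond the linear criterion $\ker\cL_W=\cN$. Our results concern uniqueness only, and we make no claim on the stability of the inversion.
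\end{remark}

\end{document}
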